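# On The Surjectivity Of Wahl Maps For Arbitrary Line Bundles On A General Curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth complex projective curve of genus $g$ with canonical bundle $K$, and let $L,N$ be line bundles on $C$. The kernel $R(L,N)$ of the multiplication $H^0(L)\otimes H^0(N)\to H^0(L+N)$ carries the Wahl, or Gaussian, map
$$\gamma_{L,N}:R(L,N)\to H^0(K+L+N),\qquad \sum s_i\otimes t_i\mapsto\sum (s_i\,dt_i-t_i\,ds_i).$$
Up to a scalar, it is the first of the maps
$$\gamma^l_{L,N}:H^0\big(C\times C,\,L\boxtimes N(-l\Delta)\big)\to H^0(lK+L+N)$$
given by restriction to the diagonal $\Delta$.

The case of $\gamma_{K,L}$ is of particular interest, because its cokernel governs the deformations of weight $-1$ of the cone over $(C,L)$ [W1]. On a general curve of genus at least 12 the map $\gamma_{K,K}$ is onto [CHM], [V]. Wahl asked whether the same holds for $\gamma_{K,L}$ whenever $\deg L\ge 2g-2$, and what the best bound is ([W2, 2.5]; see [S, 1.21]).

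After the bounds of [BEL], Paoletti [P] proved surjectivity on a general curve for general $L$ of degree at least $\frac32g+10$, and for all $L$ of degree at least $\frac52g+12$. Stevens [S, 1.22] lowered these to $g+11$ and $2g+11$; see also [Pa] and [L]. His argument rests on the vanishing of $H^0(N_K\otimes L^{-1})$, where $N_K$ is the normal bundle of the canonical curve. For $g\ge 9$, the interpolation property of $N_K$ [LV] gives in the same way the bound $g+6$ for general $L$. The semistability of $N_K$ [CLV] gives $2g+5$ for all $L$, which is the best earlier bound for arbitrary $L$ that I know.

This article determines the image of $\gamma^l_{K,L}$ for **every** $L$ whose number of sections exceeds a constant independent of $g$. Let $a_0(p)<a_1(p)<\cdots$ be the vanishing orders at $p$ of the sections of $L$, and put
$$B_l=\sum_{p\in C}\big(a_l(p)-l\big)\,p .$$
Thus $B_1$ is the base divisor of $|L|$ plus the ramification divisor of the associated morphism.

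**Theorem A.** *Let $l\ge1$ and $n=4(l+2)^5$, and let $C$ be a general curve of genus $g\ge 6n$. Then for every line bundle $L$ on $C$ with $h^0(L)\ge n$,*
$$\operatorname{Im}\gamma^l_{K,L}=H^0\big((l+1)K+L-B_l\big),\qquad \operatorname{corank}\gamma^l_{K,L}=\deg B_l .$$

For the usual Wahl map this reads as follows.

**Corollary 1.** *Let $C$ be a general curve of genus $g\ge5832$. Let $L$ be any line bundle with $h^0(L)\ge972$, for instance any line bundle of degree at least $g+971$. Then $\gamma_{K,L}$ is onto if and only if $|L|$ is base point free and defines an unramified morphism. In particular it is onto if $L$ is very ample.*

**Corollary 2.** *Let $C$ and $l$ be as in Theorem A. Then $\gamma^l_{K,L}$ is onto for every $L$ of degree at least $2g+l$. In degree $2g+l-1$ it fails to be onto exactly for the bundles $K+(l+1)p$, $p\in C$.*

So in large genus the best bound in Wahl's question is $2g+1$. The canonical bundle can also be replaced by a more positive one.

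**Theorem B.** *Let $C,l,L$ be as in Theorem A. Let $N$ be any line bundle with $h^0(N-K)\ge2$, for instance one of degree at least $3g-1$. Then $\operatorname{Im}\gamma^l_{L,N}=H^0(lK+L+N-B_l)$.*

The degree bound in Corollary 1 is optimal up to the additive constant. Indeed, for general $L$ of degree $g+5$ the source of $\gamma_{K,L}$ has dimension $4g-4$, and the target has dimension $4g+2$. A parameter count suggests that $g+7$ suffices for large $g$. I have not proved this, nor Corollary 2 in small genus. Together with Stevens' bound, Corollary 1 does hold for all $g\ge3$ if 972 is replaced by 6000.

The proof specializes $C$ to a cuspidal rational curve and uses the Plücker formula, an idea of Eisenbud and Harris [EH], though here higher cusps are needed. The description of differential operators at a cusp through the Euler operator is also well known; see [SS].

In §1 Theorem A is reduced to a statement on sections of higher normal bundles. In §2 a hypothetical extra section is specialized to the cuspidal curve, and in §3 its limit is shown to satisfy a differential equation of bounded order. In §4 this equation is excluded by counting the poles of its symbol. Theorem B is proved in §5.

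## §1. A Basic Exact Sequence

Throughout the paper we fix integers
$$\delta\ge3,\qquad 0\le l\le\delta-2,\qquad \kappa=\delta^3,\qquad n=4\delta^5,\qquad g\ge6n .$$

Let $W\subset H^0(L)$ have dimension at least $l+2$, and let $\mathcal R_l$ be the kernel of the jet evaluation $W\otimes\mathcal O_C\to P^l(L)$. Its local sections are the $\sum s_i\otimes f_i$ with
$$\sum_i f_i\,s_i^{(k)}=0\qquad(0\le k\le l).\tag{1.1}$$
These conditions are independent of the derivation and of the rational trivialization of $L$ used to write them. For an embedding, $\mathcal R_1^*$ is the twisted normal bundle $N_C(-1)$.

A rational section of $\mathcal R_l^*$ is a linear map $\tau:W\to\mathbb C(C)$, taken modulo rational differential operators $L\to\mathcal O_C$ of order $\le l$. A nonzero operator of order $\le l$ has at most $l$ independent solutions, so it cannot agree on $W$ with an element of $W^*$. Hence $W^*$ injects into $H^0(\mathcal R_l^*)$. We call its elements the *constant* sections.

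**Theorem 1.1.** *Let $C$ be a general curve of genus $g$. For every pair $(L,W)$ with $\dim W\ge n$ and $\deg L\le g-1+\dim W$, one has $H^0(\mathcal R_l^*)=W^*$.*

Before turning to its proof, we deduce the results of the introduction.

*Proof of Theorem A and its corollaries.* Take $\delta=l+2$ and $W=H^0(L)$. The degree condition holds by Riemann–Roch. The image of $W\otimes\mathcal O_C$ in $P^l(L)$ has colength $\sum_{i\le l}(a_i(p)-i)$ at $p$, since this is the least order of a Wronskian of $l+1$ sections. So there is an exact sequence
$$0\to\mathcal R_l\to\mathcal R_{l-1}\to lK+L-B_l\to0.\tag{1.2}$$
After twisting by $N$, the surjection induces $\gamma^l_{L,N}$ on global sections.

By Theorem 1.1 for $l$ and $l-1$, and Serre duality, the map $H^1(\mathcal R_l\otimes K)\to H^1(\mathcal R_{l-1}\otimes K)$ is an isomorphism. Therefore the image of $\gamma^l_{K,L}$ is as stated, and $H^1((l+1)K+L-B_l)=0$. The latter gives the corank.

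Corollary 1 is the case $l=1$. For nonspecial $L$, the point $p$ lies in $B_l$ exactly when $H^1(L-(l+1)p)\neq0$, and Corollary 2 follows. ∎

**Lemma 1.2.** *It suffices to prove Theorem 1.1 for $\dim W=n$ and $\deg L=d:=g+n-1$.*

*Proof.* Adding base points does not change $\mathcal R_l$, so the case of lower degree follows from that of degree $d$.

We now use induction on $\dim W>n$. Let $\tau$ represent a section of $\mathcal R_l^*$, and take general points $p,q$. By induction applied to $(L-p,W(-p))$, we have $\tau=x_p+D_p$ on $W(-p)$, with $x_p$ constant and $D_p$ of order $\le l$. The same holds for $q$. On $W(-p-q)$ the operator $D_p-D_q$ is constant, so $D_p=D_q$. Hence $\tau-D_p$ is constant on $W(-p)+W(-q)=W$. ∎

## §2. Specialization To A Cuspidal Curve

Let $\mathbb N=\{0,1,2,\dots\}$. For $S\subset\mathbb Z$, write $\langle S\rangle$ for the space of series in $\mathbb C((z))$ with exponents in $S$.

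Choose integers $0\le\delta_p\le\delta$, for $p\in\mathbb P^1$, with sum $g$ and with exactly $\nu=\lceil g/\delta\rceil$ of them nonzero. Let $X$ be the curve with normalization $\mathbb P^1$ and, in a local coordinate $z$ at $p$,
$$\widehat{\mathcal O}_{X,p}=\langle S_p\rangle,\qquad S_p=2\mathbb N\cup(2\delta_p+1+2\mathbb N).$$
It has arithmetic genus $g$ and $\nu$ planar cusps $y^2=x^{2\delta_p+1}$.

**Assume from now on that Theorem 1.1 is false.** The curves carrying a counterexample with $\dim W=n$ and $\deg L=d$ form a constructible subset of $\mathcal M_g$, which therefore contains a dense open set. Since $X$ has planar singularities, the smooth members of its versal deformation dominate $\mathcal M_g$. After a finite base change we obtain a flat projective family $\mathcal X$ over $\mathfrak o=\mathbb C[[t]]$, with special fibre $X$, whose smooth generic fibre carries such a counterexample $(L,W)$.

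The surface $\mathcal X$ is normal. Extend $L$ to a reflexive sheaf $\mathcal L$. Then $L_0=\mathcal L|_X$ is torsion free of rank one, with $\chi(L_0)=n$. Put
$$\mathcal W=W\cap H^0(\mathcal L),\qquad V=\mathcal W/t\mathcal W\subset H^0(L_0).$$

Define $\mathcal R\subset\mathcal W\otimes\mathcal O_{\mathcal X}$ by (1.1). At the generic point of $X$ these equations remain independent modulo $t$. The free $\mathfrak o$-module $\operatorname{Hom}(\mathcal R,\mathcal O_{\mathcal X})$ has rank $>n$, and an element of it that vanishes at the generic point of $X$ is divisible by $t$. So some $\tilde\tau:\mathcal R\to\mathcal O_{\mathcal X}$ has nonconstant reduction. We represent this reduction by a linear map
$$\tau:V\to\mathbb C(\mathbb P^1),$$
which is *not the sum of a constant and a rational differential operator of order $\le l$*. This is the property we shall contradict.

Divide the completed stalk of $L_0$ at $p$ by an element of least order. The result is a $\mathbb C[[z^2]]$-module between $\langle S_p\rangle$ and $\mathbb C[[z]]$, so it equals $\langle2\mathbb N\cup(2\delta'+1+2\mathbb N)\rangle$ for some $0\le\delta'\le\delta_p$. Multiplying by $z^\mu$, where $\mu=\delta_p-\delta'$, we identify the stalk with $\langle\Sigma_p\rangle$, where
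$$\Sigma_p=(\mu+2\mathbb N)\cup(2\delta_p+1-\mu+2\mathbb N).$$
This has colength $\delta_p$ in $\mathbb C[[z]]$. These inclusions define a line bundle $M\supset L_0$ of degree $d$ on $\mathbb P^1$, with a formal trivialization at each point. In particular $V\subset H^0(M)$.

The elements of $\Sigma_p$ are $b_i=\min(\mu+2i,\ \delta_p+i)$, for $i\ge0$. Put $u=(\delta+1)/2\le2\delta/3$ and $x^+=\max(x,0)$. Then
$$0\le b_i-i\le\delta_p,\qquad b_i-i=\delta_p\ \text{ for } i\ge\delta_p,\qquad \sum_{i<m}(b_i-i)\ge\delta_p(m-u)^+.\tag{2.1}$$
The same holds for $S_p$, which is the case $\mu=0$.

Let $U\subset V$ have codimension $c<2\delta$, and let $a_0<a_1<\cdots$ be its vanishing orders at $p$ as a space of sections of $M$. Clearly $a_i\ge b_i$. Define
$$\alpha_p(U)=a_{3\delta}-b_{3\delta},\qquad e_p(U)=(\delta-1)\big(\delta\,\delta_p+\alpha_p(U)\big),$$
and abbreviate $\alpha_p=\alpha_p(V)$, $e_p=e_p(V)$. Note that
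$$e_p(U)+\delta_p\le\kappa\max\big(1,\alpha_p(U)\big).\tag{2.2}$$

**Lemma 2.1.** $\displaystyle\sum_p\alpha_p(U)\le\frac7{10}\cdot\frac{\delta g}{n}+2c.$

*Proof.* For $i\ge3\delta$ we have $a_i\ge b_i+\alpha_p(U)$. The Plücker formula on $\mathbb P^1$ and (2.1) give
$$(n-c)(g+c)=\sum_p\sum_i(a_i-i)\ \ge\ g(n-c-u)+(n-c-3\delta)\sum_p\alpha_p(U).$$
Now use $u\le2\delta/3$ and $n-c-3\delta\ge n-5\delta\ge\frac{49}{50}n$. ∎

We next describe $\tau$ locally. Local differential operators will have coefficients in $\mathbb C((z))$. A *parity operator* is a linear endomorphism of $\mathbb C((z))$ given by one differential operator of order $\le l$ on even series, and by another on odd series.

**Lemma 2.2.** *Let $U$ be as above and $p\in\mathbb P^1$.*

1. *There is a differential operator $T$ of order $\le l$ with $(\tau-T)V\subset z^{-e_p(U)}\mathbb C[[z]]$. If $\tau(U)=0$, one can take $T=0$.*
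2. *Suppose $\alpha_p(U)=0$. There are a differential operator $T$ of order $\le\kappa$ and a parity operator $P$ with*
$$(\tau-T)V\subset\langle S_p\rangle,\qquad (T-P)\langle\Sigma_p\rangle\subset\langle S_p\rangle .$$
*If moreover $\tau(U)=0$, then $\tau(V)\subset\langle S_p\rangle$.*

*Proof.* By flatness, $A=\widehat{\mathcal O}_{\mathcal X,p}$ has the form $\mathfrak o[[x]][y]/(y^2-f(x))$, where $x,y$ reduce to $z^2,z^{2\delta_p+1}$. Likewise $\widehat{\mathcal L}_p$ is free over $\mathfrak o[[x]]$, on elements $\eta_0,\eta_1$ that reduce to $z^\mu,z^{2\delta_p+1-\mu}$. The module $\widehat{\mathcal R}_p\subset\mathcal W\otimes A$ is still cut out by (1.1).

(1) The derivation $\vartheta=2y\,d/dx$ preserves $A$ and reduces to $z^{2\delta_p}d/dz$. Write $y\eta_0=w_0\eta_0+w_1\eta_1$ with $w_i\in\mathfrak o[[x]]$, so that $w_1\equiv x^\mu$ modulo $t$. The map $\iota(s)=w_1s/\eta_0$ sends $\eta_0,\eta_1$ to $w_1,y-w_0$. It therefore embeds $\widehat{\mathcal L}_p$ in $A$, and it reduces to multiplication by $z^\mu$.

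For $s_0,\dots,s_{l+1}\in\mathcal W$, Cramer's rule shows that
$$\rho=\sum_i(-1)^i\,s_i\otimes\operatorname{Wr}_\vartheta(\iota s_0,\dots,\widehat{\iota s_i},\dots,\iota s_{l+1})$$
lies in $\widehat{\mathcal R}_p$. Hence $\tilde\tau(\rho)\in A$.

Choose $s_0,\dots,s_l$ reducing to elements $\bar s_i\in U$ of orders $a_0,\dots,a_l$. Let $T$ be the unique operator of order $\le l$ that agrees with $\tau$ on these elements; it is zero if $\tau(U)=0$. Reducing $\tilde\tau(\rho)$ modulo $t$ gives
$$z^{(l+1)\mu+l(l+1)\delta_p}\,\operatorname{Wr}(\bar s_0,\dots,\bar s_l)\cdot(\tau-T)(\bar s_{l+1})\in\mathbb C[[z]].$$
The Wronskian has order $\sum_{i\le l}(a_i-i)\le(l+1)(\delta_p+\alpha_p(U))$. So the last factor has a pole of order at most $(l+1)\big((l+2)\delta_p+\alpha_p(U)\big)\le e_p(U)$.

(2) Define an $A$-linear map $\pi:\mathcal W\otimes A\to A^{2l+2}$ by sending $s=v_0(x)\eta_0+v_1(x)\eta_1\in\mathcal W$ to the $x$-derivatives of orders $0,\dots,l$ of $v_0$ and $v_1$. By the Leibniz rule, $\ker\pi\subset\widehat{\mathcal R}_p$.

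Modulo the maximal ideal of $A$, the map $\pi$ becomes
$$V\to\langle\Sigma_p\rangle/z^{2l+2}\langle\Sigma_p\rangle .$$
This is onto, even when restricted to $U$, because $U$ contains elements of each of the orders $b_0,\dots,b_{3\delta}$, and $b_{3\delta}\ge2\delta_p+1+2l$. So $\pi$ is a split surjection, and $\tilde\tau|_{\ker\pi}$ extends to a map $\mathcal W\otimes A\to A$. Reducing modulo $t$, we get
$$\tau=\tau_1+\xi\circ\bar\pi,\qquad \tau_1(V)\subset\langle S_p\rangle,\quad \xi\in\mathbb C((z))^{2l+2}.$$
The formula for $\bar\pi$ makes sense on all of $\mathbb C((z))$, and $P=\xi\circ\bar\pi$ is a parity operator.

The vectors $\bar\pi(U)$ generate $\langle S_p\rangle^{2l+2}$ as a module. So if $\tau(U)=0$, the entries of $\xi$ lie in $\langle S_p\rangle$, and $\tau(V)\subset\langle S_p\rangle$.

It remains to construct $T$. The operator $T_0$ of part (1) also has the form $\xi_0\circ\bar\pi$. By the same generation property, the entries of $\xi-\xi_0$ lie in $z^{-e_p(U)}\mathbb C[[z]]$. Hence $P-T_0$ lowers exponents by at most
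$$e_p(U)+2\delta+1+2l\ \le\ \delta^3-\delta^2+4\delta-3\ \le\ \kappa .$$
Write $(P-T_0)z^a=\sum_{m\ge-\kappa}q_m(a)z^{a+m}$, and let $Q_m=\{a\in\Sigma_p: a+m\notin S_p\}$.

If $m\le-2\delta_p$, then $S_p-m\subset\Sigma_p$ and $|Q_m|=-m$. Otherwise $Q_m\subset[0,4\delta)$. So $|Q_m|\le\kappa$ for all $m\ge-\kappa$. Choose polynomials $r_m$ of degree $<\kappa$ that agree with $q_m$ on $Q_m$. Then $T=T_0+\sum_m z^m\,r_m(z\,d/dz)$ has the required properties. ∎

## §3. A Differential Equation For $\tau$

Let $s$ denote the inclusion of $V$ in $H^0(M)$. After choosing a coordinate and a trivialization of $M$, we view $s$ and $\tau$ as functions with values in $V^*$. For $0\le j\le n$, the determinant
$$\Omega_j=s\wedge s'\wedge\dots\wedge s^{(n-j-1)}\wedge\tau\wedge\tau'\wedge\dots\wedge\tau^{(j-1)}$$
is a rational section of a line bundle on $\mathbb P^1$ of degree
$$(n-j)d-2\tbinom{n-j}2-2\tbinom j2\ \le\ (n-j)g+jn.\tag{3.1}$$

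Put
$$J=\lfloor(n-\kappa)/2\rfloor,\qquad I=J+1-2\delta\ \ge\ \tfrac n2-\kappa\ \ge\ \tfrac{17}{36}n .$$
For $j\le J$, the determinant $\Omega_j$ is unchanged when $\tau$ is replaced by $\tau-Ts$ with $T$ of order $\le\kappa$. Note that $\Omega_0\ne0$. **From now on, $j$ is the largest index $\le J$ with $\Omega_j\ne0$.**

Lemma 2.2, with $U=V$, provides pairs $(T,S)$ with $(\tau-T)V\subset\langle S\rangle$. We call them *models* at $p$.

* The *coarse model* comes from part (1), and has $S=\mathbb N-e_p$.
* The *fine model* comes from part (2) when $\alpha_p=0$, and has $S=S_p$.

Let $\partial=d/dz$ and $\theta=z\partial$. For a set $S=\{b'_0<b'_1<\cdots\}$, define
$$\Delta^S_i=z^{-b_i'}\prod_{r<i}(\theta-b'_r).$$
This operator maps $\langle S\rangle$ into $\mathbb C[[z]]$, and its leading term is $z^{i-b'_i}\partial^i$.

Given a model, let $\Lambda_i\subset V^*\otimes\mathbb C[[z]]$ be the submodule generated by
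$$\Delta^{\Sigma_p}_r s\quad(r<n-j),\qquad \Delta^S_r(\tau-Ts)\quad(r<i).$$
Taking determinants, we see that $\Lambda_j$ has finite colength
$$c=\operatorname{ord}_p\Omega_j-\sum_{r<n-j}(b_r-r)-\sum_{r<j}(b'_r-r)\ \ge0.\tag{3.2}$$
Let $c_p$ be this number for the fine model if $\alpha_p=0$, and for the coarse model otherwise. Set
$$\beta_p=\alpha_p+c_p/I .$$

**Proposition 3.1.** *We have $j<2\delta$ and $\sum_p\beta_p\le\frac52\,\delta g/n$. Moreover there are rational differential operators $D_2$ of order $j$, and $D_1$ of order $<n-J$, with*
$$D_2\tau=D_1s .$$

*Proof.* By (2.1) and (2.2), the model that defines $c_p$ satisfies
$$\sum_{r<j}(b'_r-r)\ge\delta_p(j-u)^+-j\kappa\alpha_p .$$
Lemma 2.1 and the inequality $g\ge6n$ give $n+\kappa\sum\alpha_p\le g/4$. Summing (3.2) over $p$ and using (3.1), we obtain
$$0\le\sum_pc_p\le g\Big(u+\frac j4-(j-u)^+\Big).$$
Hence $j\le8u/3<2\delta$ and $\sum c_p\le\frac54ug\le\frac56\delta g$. Since $\frac7{10}+\frac56\cdot\frac{36}{17}<\frac52$, the bound on $\sum\beta_p$ follows.

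As $\Omega_j\neq0$, we can express $\tau^{(j)}$ in terms of the factors of $\Omega_j$. This gives $D_2\tau=D_1s$, with $D_2$ of order $j$ and $D_1$ either zero or of order $m\le n-j-1$.

Suppose $m\ge n-J$, and put $j'=n-m$, so that $j<j'\le J$. Differentiating the relation up to $j'-j-1$ times shows that $s^{(m)},\dots,s^{(n-j-1)}$ lie in the span of the factors of $\Omega_{j'}$. That span then contains every factor of $\Omega_j$. So $\Omega_{j'}\ne0$, contrary to the choice of $j$. ∎

We now form $\Psi=D_2^{-1}D_1$ in the skew field of formal pseudo-differential operators. At a point $p$ it can be expanded in descending powers of $\partial$, or of $\theta$, with coefficients in $\mathbb C((z))$ written on the left.

**Lemma 3.2.** *Let $(T,S)$ be a model at $p$, with colength $c$ as in (3.2). There are integers $i\ge2\delta$ and $0\le\lambda\le c/I$ such that $\Psi-T=E_2^{-1}E_1$, where*
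$$E_2\in z^\lambda\Delta_i^S+\sum_{r<i}\mathbb C[[z]]\,\Delta^S_r,\qquad E_1\in\sum_{r<n-j}\mathbb C[[z]]\,\Delta_r^{\Sigma_p}.$$

*Proof.* The chain $\Lambda_{2\delta}\subset\dots\subset\Lambda_{J+1}$ has $I$ steps, and all its terms contain $\Lambda_j$. So some quotient $\Lambda_{i+1}/\Lambda_i$, with $2\delta\le i\le J$, has length $\lambda\le c/I$. This gives a relation $E_2(\tau-Ts)=E_1s$, with $E_1,E_2$ of the stated form.

We also have $D_2(\tau-Ts)=(D_1-D_2T)s$, where $D_1-D_2T$ has order $<n-J$. Divide: $E_2=GD_2+H$, with $G$ of order $i-j\le J-j$ and $H$ of order $<j$. Then
$$H(\tau-Ts)=\big(E_1-G(D_1-D_2T)\big)s,$$
and the operator on the right has order $<n-j$. Since $\Omega_j\neq0$, the operators on both sides vanish. Thus $E_2^{-1}E_1=D_2^{-1}(D_1-D_2T)=\Psi-T$. ∎

## §4. Surjectivity Of $\gamma^l_{K,L}$

If the order of $\Psi$ lies between $0$ and $l$, let $D$ be its differential part in a global coordinate, and replace $\tau$ by $\tau-Ds$. This replaces $\Psi$ by $\Psi-D$, and affects nothing proved so far. We may therefore assume that either $\Psi=0$, or $\Psi$ has order $k$ with
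$$k\notin[0,l],\qquad -j\le k<n-J.\tag{4.1}$$
In the second case the principal symbol $\sigma$ of $\Psi$ is a nonzero rational section of $T_{\mathbb P^1}^{\otimes k}\otimes M^{-1}$, a line bundle of degree $2k-d$.

**Proposition 4.1.** *Suppose $\Psi\ne0$. The order of the pole of $\sigma$ at $p$ is at most*

1. *$0$, if $\beta_p<1$ and $p$ is a smooth point of $X$;*
2. *$l+1$, if $\beta_p<1$ and $p$ is a cusp;*
3. *$\frac32\kappa\beta_p$, if $\beta_p\ge1$.*

Part (2) is the reason for using higher cusps: a cusp with $\delta_p=\delta$ accounts for more of the genus than it does of the poles. We first show how the proposition completes the argument.

*Proof of Theorem 1.1.* Suppose $\Psi\neq0$. Counted with multiplicity, $\sigma$ has at least $d-2k\ge g-\kappa$ poles. Propositions 3.1 and 4.1 give
$$g-\kappa\ \le\ (\delta-1)\nu+\frac{15}4\cdot\frac{\kappa\delta g}n\ \le\ g-\frac g\delta+\delta+\frac{15}{16}\cdot\frac g\delta .$$
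Thus $g\le16\delta(\kappa+\delta)$, which contradicts $g\ge24\delta^5$.

So $\Psi=0$, that is, $D_2\tau=0$. Then $\dim\tau(V)\le j<2\delta$, and the results of §2 apply to $U=\ker\tau$. By Lemma 2.1,
$$a:=\sum_p\alpha_p(U)\le\frac7{10}\cdot\frac{\delta g}n+4\delta\le\frac75\cdot\frac{\delta g}n .$$
Let $f\in\tau(V)$. By Lemma 2.2 and (2.2), $f$ has at most $\kappa a$ poles. It also lies in $\langle S_p\rangle$ whenever $\alpha_p(U)=0$, so $df$ vanishes at $\nu-a$ or more of the cusps. If $f$ were nonconstant, the Riemann–Hurwitz formula would give
$$\frac g\delta\le\nu\le(2\kappa+1)a<\frac g\delta .$$
Hence every $f\in\tau(V)$ is constant, contrary to the choice of $\tau$ in §2. ∎

For Proposition 4.1 we need a lemma on rational functions. Here the degree of a rational function is the degree of its numerator minus that of its denominator, and only finite zeros and poles are considered.

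**Lemma 4.2.** *Let $\Gamma$ be a rational function of degree $m$ whose zeros and poles are integers, no zero having the same parity as a pole. Assume that $\varphi(a)\Gamma(a)=\psi(a)\Gamma(a-2)$ for some monic quadratic polynomials $\varphi,\psi$.*

*Let $f\neq0$ be a rational function of degree $k\notin[0,l]$, and let $q_0,q_1$ be polynomials of degree $\le l$. Suppose that $(f-q_0)\Gamma$ has poles only at odd integers, and $(f-q_1)\Gamma$ only at even integers. Then $k+m\ge-l-1$.*

*Proof.* If $k<0$, then $f$ has a pole. One of the two products is regular there, so this pole is a zero of $\Gamma$. By symmetry we may suppose it is even. Then $\Gamma$ has no even poles, and we may take $q_0=0$. So in all cases we may assume that $f-q_0$ has degree $k$.

Suppose $k+m\le-l-2$. Put $\varepsilon=(f-q_0)\Gamma$ and $q=q_1-q_0$. Then $\varepsilon$ has negative degree and only odd poles, while $\varepsilon-q\Gamma$ has only even poles. In particular $q\ne0$. Consider the difference operator
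$$(\mathcal D v)(a)=q(a-2)\varphi(a)\,v(a)-q(a)\psi(a)\,v(a-2).$$
It kills $q\Gamma$ and preserves the parity of poles. So $\mathcal D\varepsilon=\mathcal D(\varepsilon-q\Gamma)$ is a polynomial.

The leading terms in $\mathcal D\varepsilon$ cancel, so its degree is at most $l+1+k+m<0$. Therefore $\mathcal D\varepsilon=0$. This says that $\varepsilon/(q\Gamma)=(f-q_0)/q$ has period 2, hence is constant. Then $0\le k\le l$, a contradiction. ∎

*Proof of Proposition 4.1.* (1) Here $\alpha_p=e_p=0$. The coarse model has $S=\Sigma_p=\mathbb N$ and colength $c_p<I$. So in Lemma 3.2 we have $\lambda=0$ and $\Delta_r=\partial^r$. Since $E_2$ is monic, all coefficients of $E_2^{-1}E_1$ in powers of $\partial$ lie in $\mathbb C[[z]]$. By (4.1), $T$ has no term in $\partial^k$. Hence $\sigma$ is regular at $p$.

(2) Use the fine model, for which again $\lambda=0$, and write $S=S_p$, $\Sigma=\Sigma_p$. For $S_1,S_2\subset\mathbb Z$, let $\mathcal E(S_1,S_2)$ be the space of pseudo-differential operators $\sum_{m\ge m_0}z^mf_m(\theta)$ in which the $f_m$ are rational functions of degree bounded above, expanded at infinity, and
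$$\operatorname{ord}_af_m\ \ge\ \mathbf 1_{S_1}(a)-\mathbf 1_{S_2}(a+m)\qquad\text{for all }a\in\mathbb C .$$
From $f(\theta)z^m=z^mf(\theta+m)$ one gets
$$\mathcal E(S_2,S_3)\,\mathcal E(S_1,S_2)\subset\mathcal E(S_1,S_3).$$

Clearly $\mathbb C[[z]]\subset\mathcal E(\mathbb N,\mathbb N)$, $\Delta^S_r\in\mathcal E(S,\mathbb N)$ and $E_1\in\mathcal E(\Sigma,\mathbb N)$. Since $i\ge\delta_p$, the set $S$ contains every integer $\ge b'_i$, and this gives $(\Delta_i^S)^{-1}\in\mathcal E(\mathbb N,S)$.

Now $E_2=\Delta_i^S(1+Y)$, where $Y\in\mathcal E(S,S)$ has negative order and involves only positive powers of $z$. Inverting $1+Y$ by the geometric series, we conclude that
$$\Psi-T\in\mathcal E(\Sigma,S).\tag{4.2}$$

Write $\Psi=\sum z^mf_m(\theta)$ and $T=\sum z^mt_m(\theta)$. Write the parity operator $P$ of Lemma 2.2 as $\sum z^mq_{m,0}(\theta)$ on even series and $\sum z^mq_{m,1}(\theta)$ on odd series. Put
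$$\Gamma_m(a)=\prod_{r\in\mathbb Z}(a-r)^{\mathbf 1_S(r+m)-\mathbf 1_\Sigma(r)}.$$
This has degree $m$, because $S$ and $\Sigma$ omit equally many elements of $\mathbb N$. Each of $\Sigma$ and $S-m$ is the union of an even and an odd progression of step 2. So no zero of $\Gamma_m$ has the parity of a pole. Also $\varphi(a)\Gamma_m(a)=\psi(a)\Gamma_m(a-2)$, where the roots of $\varphi$ and $\psi$ are the initial terms of the two progressions in $\Sigma$ and in $S-m$ respectively.

By (4.2), $(f_m-t_m)\Gamma_m$ is a polynomial. Since $(T-P)\langle\Sigma\rangle\subset\langle S\rangle$, the polynomial $t_m-q_{m,0}$ vanishes at the even poles of $\Gamma_m$, and $t_m-q_{m,1}$ vanishes at the odd ones. So Lemma 4.2 applies to each $f_m$ of degree $k$, and gives $m+k\ge-l-1$. Only these $f_m$ contribute to $\sigma$, and each contributes a multiple of $z^{m+k}\partial^k$. This proves (2).

(3) Use the coarse model. If $\alpha_p>0$, its colength is $c_p$. If $\alpha_p=0$, then (3.2) and (2.2) show that its colength exceeds $c_p$ by at most $j(e_p+\delta_p)\le2\delta\kappa\le I/2$. In both cases
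$$\lambda\le c_p/I+\tfrac12 .$$

As $T$ has no term in $\theta^k$, the coefficient of $\theta^k$ is the same in $\Psi$ and in $\Psi-T$. The order $k'$ of $\Psi-T$ satisfies $k\le k'\le\max(k,l)$. Hence $k'-k\le l+j\le3\delta-3$.

The operator $z^{i-e_p}E_2$ lies in $\mathbb C[[z]][\theta]$ and has leading term $z^\lambda\theta^i$. The operator $E_1$ has order $i+k'$, so (2.1) gives
$$z^{i-e_p}E_1\in z^{-(e_p+\delta_p+k')}\,\mathbb C[[z]][\theta].$$
Solve $E_2(\Psi-T)=E_1$ for the coefficients of $\Psi-T$, starting from the top. Each step divides once by $z^\lambda$, and applying $\theta$ does not increase pole orders. So the coefficient of $\theta^k$ has a pole of order at most $e_p+\delta_p+k'+(k'-k+1)\lambda$.

Multiplying this coefficient by $z^k$ gives $\sigma$. Its pole therefore has order at most
$$e_p+\delta_p+(3\delta-2)(\lambda+1)\ \le\ \delta^3-\delta^2+\delta+(3\delta-2)\big(\beta_p+\tfrac32\big).$$
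Since $\beta_p\ge1$ and $\delta\ge3$, this is at most $\big(\delta^3-\delta^2+\frac{17}2\delta-5\big)\beta_p\le\frac32\kappa\beta_p$. ∎

## §5. The Wahl Maps $\gamma^l_{L,N}$

*Proof of Theorem B.* Take $\delta=l+2$ and $W=H^0(L)$. By (1.2) and Serre duality, it suffices to show that $H^0\big(\mathcal R_l^*\otimes(K-N)\big)=0$.

Let $v$ be a section, and let $f_1,f_2\in H^0(N-K)$ be independent. By Theorem 1.1, each $f_iv$ is a constant section $x_i\in W^*$. So $x_2-(f_2/f_1)x_1$ is given on $W$ by a rational differential operator of order $\le l$. This operator kills $\ker x_1\cap\ker x_2$, which has dimension greater than $l$, so it is zero. As $f_2/f_1$ is not constant, we get $x_1=0$, and hence $v=0$. ∎

## Bibliography

[BEL] A. Bertram, L. Ein, R. Lazarsfeld, "Surjectivity of Gaussian maps for line bundles of large degree on curves", Lecture Notes in Math. 1479 (1991), 15–25.

[CHM] C. Ciliberto, J. Harris, R. Miranda, "On the surjectivity of the Wahl map", Duke Math. J. 57 (1988), 829–858.

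[CLV] I. Coskun, E. Larson, I. Vogt, "The normal bundle of a general canonical curve of genus at least 7 is semistable", arXiv:2203.13211.

[EH] D. Eisenbud, J. Harris, "Divisors on general curves and cuspidal rational curves", Invent. Math. 74 (1983), 371–418.

[L] A. F. Lopez, "Surjectivity of Gaussian maps on curves in $\mathbb P^r$ with general moduli", J. Algebraic Geom. 5 (1996), 609–631.

[LV] E. Larson, I. Vogt, "Interpolation for Brill–Noether curves", Forum Math. Pi 11 (2023), e25.

[P] R. Paoletti, "On the surjectivity of Wahl maps on a general curve", arXiv:alg-geom/9302002; see also Pacific J. Math. 168 (1995), 313–334.

[Pa] G. Pareschi, "Gaussian maps and multiplication maps on certain projective varieties", Compositio Math. 98 (1995), 219–268.

[S] J. Stevens, "Deformations of cones over hyperelliptic curves", J. Reine Angew. Math. 473 (1996), 87–120; numbering as in arXiv:alg-geom/9303003.

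[SS] S. P. Smith, J. T. Stafford, "Differential operators on an affine curve", Proc. London Math. Soc. 56 (1988), 229–259.

[V] C. Voisin, "Sur l'application de Wahl des courbes satisfaisant la condition de Brill–Noether–Petri", Acta Math. 168 (1992), 249–272.

[W1] J. Wahl, "Gaussian maps on algebraic curves", J. Differential Geom. 32 (1990), 77–98.

[W2] J. Wahl, "Introduction to Gaussian maps on an algebraic curve", lecture notes, Trieste, 1989.
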